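\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\scalar}[2]{\left\langle #1,#2\right\rangle}

\title{Prescribed scattering in the planar three-body problem\\ with one light body}
\author{Claude}
\date{Autonomous unpublished manuscript}

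\begin{document}
\maketitle

\begin{abstract}
We study which pairs of asymptotic velocities are joined by solutions of the planar Newtonian three-body problem, when one mass is smaller than a universal constant times each of the other two. We prove that any two collision-free velocities with the same positive energy are joined by a solution with at most finitely many regularized binary collisions. For every incoming velocity, this solution has no collision at all unless the outgoing velocity lies in a set of Hausdorff dimension at most two. Hence every scattered beam has a dense image, which answers a question of Montgomery for these masses.

The solutions are action minimizers on a Levi-Civita covering of the configuration space. Their collisions are analyzed with the non-local regularized functional of Barutello, Ortega and Verzini.
\end{abstract}
\noindent
{\footnotesize\textbf{AMS Subject Classification.} 70F07, 70F16, 70G75, 37J51.}

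\section{Introduction}

Consider the planar three-body problem
\begin{equation}\label{eq:3bp}
\ddot X_i=\sum_{j\ne i}m_j\frac{X_j-X_i}{|X_j-X_i|^3},\qquad X_i\in\C,\quad i=1,2,3,
\end{equation}
with positive masses and centre of mass at the origin. For $h>0$ let
\[
\Vcal_h=\Big\{\nu\in\C^3:\ \sum m_i\nu_i=0,\quad \tfrac12\sum m_i|\nu_i|^2=h,\quad \nu_i\ne\nu_j\text{ for }i\ne j\Big\},
\]
a three-sphere with three circles removed. A solution \emph{joins} $\nu^-\in\Vcal_h$ to $\nu^+\in\Vcal_h$ if it is defined on $\R$ and $\dot X(t)\to\nu^\pm$ as $t\to\pm\infty$. The solutions with a given $\nu^-$ form a \emph{beam}, and the velocities $\nu^+$ that they reach form its \emph{image}. For two bodies the image is a circle minus two points. The last of the four questions in Montgomery's book \cite{Mon} asks whether the image is still dense when there are more bodies. The problem of deciding which pairs can be joined also appears in \cite{MV,DMMY}.

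We will first look for solutions that may pass through binary collisions, in the following sense.

\begin{definition}\label{def:gen}
A continuous path $X=(X_1,X_2,X_3)$ is a \emph{generalized solution} of \eqref{eq:3bp} if:
\begin{enumerate}
\item its collision instants are isolated, and at each of them only two bodies meet;
\item between these instants it is a classical solution;
\item if $X_i(t_*)=X_j(t_*)$ and $k$ is the third index, then
\[
\frac{X_i-X_j}{|X_i-X_j|},\qquad \frac12|\dot X_i-\dot X_j|^2-\frac{m_i+m_j}{|X_i-X_j|},\qquad \dot X_k
\]
have finite two-sided limits as $t\to t_*$.
\end{enumerate}
\end{definition}
This is the notion used in \cite{BOV} for the forced Kepler problem, applied to the colliding pair. It corresponds to the Levi-Civita regularization.

Earlier results on scattering are one-sided, or perturbative, or concern other models. Maderna and Venturelli \cite{MV} proved that any $\nu^+$ can be reached from any initial configuration, with no control on the past. Duignan, Moeckel, Montgomery and Yu \cite{DMMY} studied the scattering relation near infinity, where the bodies stay far apart and are only slightly deflected. F\'ejoz, Knauf and Montgomery \cite{FKM} analyzed a billiard model of close encounters, and Moeckel \cite{Moe} treated the isosceles subproblem. Recently Chen and Yu \cite{CY} constructed bi-hyperbolic solutions of restricted problems, while Lie and Yu \cite{LY} studied prescribed scattering for strong force potentials; the latter describe the Newtonian case as largely open. We know of no three positive masses and no beam for which the image was known to be dense.

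The purpose of this paper is to prove density for all beams when the third body is light. Put
\begin{equation}\label{eq:eps}
\eps^2=\frac{m_3(m_1+m_2)^2}{m_1m_2(m_1+m_2+m_3)}\le\frac{2m_3}{\min\{m_1,m_2\}}.
\end{equation}
We show that there is a universal constant $\eps_0>0$ such that, for $\eps\le\eps_0$ and every $h>0$:
\begin{itemize}
\item any two elements of $\Vcal_h$ are joined by at least $1/(6\eps)$ generalized solutions (Theorem \ref{thm:gen});
\item for every $\nu^-$, these solutions have no collisions unless $\nu^+$ lies in a set of Hausdorff dimension at most two (Theorem \ref{thm:free}).
\end{itemize}
The constant $\eps_0$ does not depend on $\nu^\pm$. In particular the velocities may be arbitrarily close to the removed circles, and the light body may carry any fraction of the energy.

Our method comes from the work of Barutello, Ortega and Verzini \cite{BOV}. They write a Kepler path as a square and parametrize the square root by its own Sundman time. The action becomes a non-local functional which is regular at collisions, and compactness is recovered by imposing a twisted boundary condition on the square root. Here we take square roots of both vectors joining the heavy bodies to the light one, as in the regularization of Aarseth and Zare \cite{AZ}. The twist is a winding number, of order $1/\eps$, imposed on the \emph{sum} of the two roots. These variables are introduced in Section \ref{sec:var}. In Section \ref{sec:reg} we adapt the functional of \cite{BOV}, and show that minimizers are generalized solutions.

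Section \ref{sec:gen} contains the main estimates. The winding number is large enough to keep minimizers from escaping to infinity, and small enough to make triple collision more expensive than a suitable test path. In Section \ref{sec:free} we use the regularized functional again, to carry Mather's graph argument \cite{Mat} through a collision. This shows that collisions are exceptional.

The smallness of $\eps$ is essential to our proof, and we have not computed $\eps_0$. We obtain no result for three comparable masses, for non-coplanar velocities in space, or for more than three bodies.

\subsection*{Notation}
\begin{itemize}
\item $|\cdot|$ and $\scalar{\cdot}{\cdot}$ are the real Euclidean norm and scalar product of $\C^n$, and $B_r$ is the closed ball of radius $r$ about the origin.
\item For a path $x$ avoiding the origin, $\hat x=x/|x|$, and $\Lambda(x)=\int|d\hat x|$ is its \emph{angular length}.
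\item $\Delta f$ is the increment along a path of a continuous determination of $f$.
\item In Sections \ref{sec:var} and \ref{sec:gen}, $C$ and $c$ denote universal positive constants unless we say otherwise. We always assume $\eps\le1/100$.
\end{itemize}

\section{Regularized variables and heuristic choice of the class of paths}\label{sec:var}

Rescaling time, we assume $m_1+m_2=1$. We describe configurations by $x=(q,Q)\in\C^2$, where
\[
q=X_2-X_1,\qquad Q=\eps(X_3-m_1X_1-m_2X_2),
\]
and we set
\[
\ell_1=Q+\eps m_2q=\eps(X_3-X_1),\qquad \ell_2=Q-\eps m_1q=\eps(X_3-X_2).
\]
After division by $m_1m_2$, the Lagrangian of \eqref{eq:3bp} is $\frac12|\dot x|^2+U(x)$, with
\[
U=\frac1{|q|}+V,\qquad V=\eps^3\Big(\frac{k_1}{|\ell_1|}+\frac{k_2}{|\ell_2|}\Big),\qquad k_j=(1+m_3)m_j\le2 .
\]
By the scaling symmetry of \eqref{eq:3bp}, it suffices to treat the energy level $\frac12|\dot x|^2-U=\frac12$. We are then given two collision-free unit vectors $a^\pm\in\C^2$, corresponding to $\pm\nu^\pm$, and we look for solutions with $\dot x(t)\to\pm a^\pm$ as $t\to\pm\infty$.

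For an $H^1$ path, defined on a compact interval of any length, the action is
\begin{equation}\label{eq:A}
\Acal(x)=\int\Big(\frac12|\dot x|^2+U(x)+\frac12\Big)dt\ \ge\ \int\sqrt{1+2U}\,|dx| .
\end{equation}
Equality holds exactly when $|\dot x|^2=1+2U$ almost everywhere. Test paths will always be given this parametrization. Let $d(x,y)$ be the infimum of $\Acal$ over the paths from $x$ to $y$. We write $\Acal_0$ and $d_0$ for the objects obtained by dropping $V$. The next lemma, a variant of the bounds in \cite{Mad,MV}, is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:dist}
There is a universal constant $C_0$ such that
\begin{equation}\label{eq:dist}
|x-y|\le d_0(x,y)\le d(x,y)\le|x-y|+C_0|x-y|^{1/3}\qquad\text{for all }x,y .
\end{equation}
Moreover $d\le d_0+C_L\eps$ on $B_L\times B_L$, where $C_L$ depends only on $L$.
\end{lemma}

A \emph{lift} of $x$ is a pair $\tilde x=(z_1,z_2)\in\C^2$ with $z_j^2=\ell_j(x)$. The projection $\tilde x\mapsto x$ is a four-fold covering, branched over the collisions of the light body. Every continuous path has a continuous lift with prescribed initial point. The action of a lifted path is that of its projection. We put
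\[
u=z_1+z_2,\qquad v=z_1-z_2,\qquad\text{so that}\quad uv=\eps q .
\]
The equality $|u|=|v|$ means that $\ell_1\bar\ell_2\le0$, that is, the light body lies on the segment between the other two. Therefore
\begin{equation}\label{eq:segment}
|u|=|v|\quad\Longrightarrow\quad|Q|\le\eps|q| .
\end{equation}
Where $q\ne0$ we write $q=\rho e^{i\theta}$ and $u/v=e^{\xi+i\eta}$. Then
\begin{equation}\label{eq:ell}
2\arg u=\theta+\eta,\qquad \omega:=\frac{2Q}{\eps q}+m_2-m_1=\cosh(\xi+i\eta),\qquad \ell_{1,2}=\frac{\eps q}2(\omega\pm1).
\end{equation}
Thus $(\xi,\eta)$ are elliptic coordinates of the light body, and $2\cos\eta=|\omega+1|-|\omega-1|$.

The following heuristic argument explains our choice of paths; it is not used in the proofs. Suppose that the light body runs back and forth along the segment, so that $\xi=0$. Each crossing increases $\eta$ by $\pi$, and moves $Q$ by about $\eps\rho$. Unfolding the rebounds, as in Galperin's billiard \cite{Gal}, we see a Kepler problem with kinetic metric $d\rho^2+\rho^2(d\theta^2+d\varphi^2)$, where $\varphi=\eps\eta/\pi\approx(2\eps/\pi)\arg u$. Kepler hyperbolas sweep angles between $\pi$ and $2\pi$. Minimizers with a smaller angle escape to infinity, and those with a larger one fall into the centre (compare \cite{Gor}). We can always arrange $|\Delta\theta|\le\pi$, so the choice $\Delta\varphi\in[5\pi/4,3\pi/2]$ gives a total angle in the right range, whatever $a^\pm$ may be.

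We now show that winding of $u$ really costs angular length.

\begin{lemma}\label{lem:wind}
Let $0<\lambda\le1$, and let $\tilde x$ be a lift of an $H^1$ path $x$ which avoids the origin. Assume that $|q|\ge\lambda|x|$ whenever $|u|\le|v|$. Then $u$ does not vanish, and
\[
\frac{2\eps}\pi|\Delta\arg u|\le\frac{17}{16}\Lambda(x)+\frac{C\eps}{\lambda}\big(1+\Lambda(x)\big).
\]
\end{lemma}
\begin{proof}
If $u=0$ then $q=0$ and $|u|\le|v|$, which is excluded. Split the path into at most $C(1+\Lambda(x))$ arcs, on each of which either $|Q|\le|q|/4$ throughout, or $|Q|\ge|q|/8$ throughout. Let $\Lambda'$ be the angular length of one arc.

In the first case $|\Delta\theta|\le C\Lambda'$, and
\[
|d(Q/q)|\le(|x|/|q|)^2|d\hat x|\le\tfrac{17}{16}|d\hat x|.
\]
The function $\cos\eta$ is $1$-Lipschitz in $\omega$, and the variation of the cosine on an interval of length $L$ is at least $2L/\pi-2$. Hence
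\[
\frac2\pi|\Delta\eta|\le2+\int|d\omega|\le2+\frac2\eps\cdot\frac{17}{16}\Lambda' .
\]
By \eqref{eq:ell}, the arc contributes at most $\frac{17}{16}\Lambda'+C\eps(1+\Lambda')$.

In the second case $|\ell_j/Q-1|\le8\eps$, so $z_2/z_1$ stays near $1$ or stays near $-1$. If it is near $1$, then $u^2/Q$ is near $4$ and $|\Delta\arg u|\le C(1+\Lambda')$. If it is near $-1$, the same bound holds for $v$. Moreover $|u|\le|v|$ in this case, so $|\Delta\theta|\le\Lambda'/\lambda$, and we use $\arg u=\theta-\arg v$. Summing over the arcs gives the claim.
\end{proof}

\section{The regularized functional and generalized solutions of (\ref{eq:3bp})}\label{sec:reg}

A lifted path of locally finite action, defined on an open interval, is a \emph{local minimizer} if each of its points has a neighbourhood $\Ucal$ with this property: every piece of the path lying in $\Ucal$ minimizes $\Acal$ among the lifted paths in $\Ucal$ with the same ends.

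\begin{proposition}\label{prop:reg}
Let $\tilde x$ be a local minimizer which avoids the origin. Then $x$ is a generalized solution with energy $1/2$, and $q$ does not vanish. At a collision of the light body, the corresponding $z_j$ has a simple zero in Sundman's time and solves the system \eqref{eq:LC} below.
\end{proposition}

We will use the following known result \cite{Mar,Che,FT}.

\medskip\noindent\textbf{Marchal's theorem.} \emph{A path which minimizes the Newtonian $N$-body action in the plane, among all paths with the same ends and the same duration, has no collision at interior times.}
\medskip

It remains to understand the branch points. Consider one with $z_1=0\ne z_2$, the other case being symmetric. Write $z=z_1$ and $\ell=\ell_1$. There are $\mu>0$ and a multiple $Y$ of $X_2$ such that $|x|^2=\mu|\ell|^2+|Y|^2$. Near our point $(z,Y)$ is a chart, which we take to be a product of discs, and
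\[
U=\frac k{|\ell|}+W(\ell,Y),\qquad k>0,\quad W\text{ smooth}.
\]
Let $E=\frac\mu2|\dot\ell|^2-k/|\ell|$, and let $ds=dt/|z|^2$ be Sundman's time. For $z\ne0$ the equations of motion give $E|z|^2=2\mu|z_s|^2-k$, together with the Levi-Civita system
\begin{equation}\label{eq:LC}
\begin{aligned}
2\mu z_{ss}&=Ez+|z|^2\bar z\,\nabla_\ell W,&\qquad E_s&=\scalar{\nabla_\ell W}{2zz_s},\\
Y_s&=|z|^2\dot Y,&(\dot Y)_s&=|z|^2\nabla_YW,
\end{aligned}
\end{equation}
which is smooth also at $z=0$.

Following \cite{BOV}, for $T>0$ and $Z\in H^1(0,1;\C)\setminus\{0\}$ we set
\[
\Lcal=\frac T{\int_0^1|Z|^2},\qquad t_Z(\tau)=\Lcal\int_0^\tau|Z|^2 .
\]
For $Y\in H^1(0,T;\C)$ we define
\[
\Bcal(Z,Y)=\frac{2\mu}\Lcal\int_0^1|Z'|^2\,d\tau+k\Lcal+\Lcal\int_0^1|Z|^2\,W(Z^2,Y\circ t_Z)\,d\tau+\frac12\int_0^T\big(|\dot Y|^2+1\big)dt .
\]
Only the colliding pair is reparametrized, while $Y$ keeps the physical time.

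\begin{lemma}\label{lem:B}
Every pair $(Z,Y)$ with values in the chart defines a lifted path $(z,Y)$ on $[0,T]$ by $z\circ t_Z=Z$, and its action is at most $\Bcal(Z,Y)$. Every lifted path of finite action in the chart arises in this way, from a pair for which equality holds.
\end{lemma}
\begin{proof}
The map $t_Z$ is nondecreasing, and $Z=0$ on any interval where $t_Z$ is constant. So $z$ is well defined and continuous. On the components of $\{Z\ne0\}$ the change of time is a $C^1$ diffeomorphism, and
\begin{equation}\label{eq:change}
|\dot\ell|^2dt=\frac4\Lcal|Z'|^2d\tau,\qquad \frac{dt}{|\ell|}=\Lcal\,d\tau .
\end{equation}
A continuous function belongs to $H^1$ if its derivative exists weakly, and is square integrable, on the open set where the function is nonzero. Hence $\ell\in H^1$. The zero set of $z$ is the image under $t_Z$ of a set where $t_Z'=0$, so it is null. The inequality now follows from \eqref{eq:change}.

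Conversely, given a path of finite action, put $\Lcal=\int_0^Tdt/|\ell|$ and $\tau(t)=\Lcal^{-1}\int_0^tdt/|\ell|$. By \cite[Lemma 2.1]{BOV}, $\tau(\cdot)$ is a homeomorphism whose inverse $t(\cdot)$ is of class $C^1$, with $t'=\Lcal|\ell\circ t|$. Let $Z=z\circ t$. Then $t=t_Z$, and \eqref{eq:change} gives $Z\in H^1$ and $\Acal=\Bcal$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:reg}]
Reparametrizations are allowed, so equality holds in \eqref{eq:A} and the energy is $1/2$. Near a point with $z_1z_2\ne0$ the covering is trivial. Since the action bounds the Euclidean length, short pieces of $x$ there minimize among all paths with the same ends. By Marchal's theorem they are classical solutions. A point with $q=0$ and $x\ne0$ has $z_1z_2\neq0$, so $q$ does not vanish.

Now take a short piece in a chart $(z,Y)$. Varying $Y$ we get $\ddot Y=\nabla_YW$, so $Y\in C^2$. By Lemma \ref{lem:B}, $Z$ is a local minimizer of $\Bcal(\cdot,Y)$ with fixed ends, and this functional is differentiable. Apart from $Z'$ and the first argument of $W$, it depends on $Z$ only through $|Z|^2$. Therefore, after exchanging the order of integration in the term coming from $t_Z$,
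\begin{equation}\label{eq:dB}
\partial_Z\Bcal[\phi]=\int_0^1\Big(\frac{4\mu}\Lcal\scalar{Z'}{\phi'}+\scalar{gZ+2\Lcal|Z|^2\bar Z\,\nabla_\ell W}{\phi}\Big)d\tau,
\end{equation}
with $g$ real and continuous. So $Z\in C^2$, and $Z''=G(\tau)Z$ with $G$ continuous. As $Z\not\equiv0$, its zeros are simple and isolated, and $\ell/|\ell|=Z^2/|Z|^2$ has a two-sided limit at each of them. Away from the zeros, we compare the Euler--Lagrange equation with \eqref{eq:LC}, where $s=\Lcal\tau$, and find $E=g/(2\Lcal)$. Hence $E$ is continuous, and \eqref{eq:LC} holds through the collision.
\end{proof}

The functional also gives a second order bound for the action at a collision. It will be needed in Section \ref{sec:free}.

\begin{lemma}\label{lem:expansion}
Let $\tilde x$ be defined on $[-T_*,T_*]$ and minimize among the paths in a chart $(z,Y)$ with the same ends. Assume $z(0)=0$, and put
\[
P_0=(0,Y(0)),\qquad p=(4\mu z_s,\dot Y)|_{t=0}.
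\]
For every point $P$ near $P_0$ there are paths in the chart, from $\tilde x(-T_*)$ to $P$ and from $P$ to $\tilde x(T_*)$, whose actions are at most
\[
\Acal(x|_{[-T_*,0]})+\scalar p{P-P_0}+C|P-P_0|^2
\quad\text{and}\quad
\Acal(x|_{[0,T_*]})-\scalar p{P-P_0}+C|P-P_0|^2 .
\]
The constant $C$ and the neighbourhood of $P_0$ can be chosen locally uniformly in $(P_0,p)$.
\end{lemma}
\begin{proof}
Let $(Z,Y)$ represent the first half of the path, with time shifted to $[0,T_*]$. Write $P-P_0=(\alpha,\beta)$ and consider $\Bcal(Z+\tau\alpha,\,Y+t\beta/T_*)$. Since $Y\in C^2$, this is a $C^2$ function of $(\alpha,\beta)$. By \eqref{eq:dB} and the Euler--Lagrange equations, its differential at the origin reduces to the boundary terms
\[
\frac{4\mu}\Lcal\scalar{Z'(1)}\alpha+\langle\dot Y(T_*),\beta\rangle=\scalar p{P-P_0}.
\]
Taylor's formula and Lemma \ref{lem:B} give the first bound, and the second is symmetric. The data $(P_0,p)$ and the total energy determine $E(0)$. Through \eqref{eq:LC} they determine $(Z,Y)$, continuously in $C^2$. This gives the uniformity.
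\end{proof}

\section{Generalized solutions with prescribed asymptotic velocities}\label{sec:gen}

In this section we prove the following result.

\begin{theorem}\label{thm:gen}
There is a universal constant $\eps_0>0$ with the following property. If the number $\eps$ in \eqref{eq:eps} is at most $\eps_0$, then for every $h>0$ and all $\nu^\pm\in\Vcal_h$ there are at least $1/(6\eps)$ generalized solutions of \eqref{eq:3bp}, distinct modulo time translations, which join $\nu^-$ to $\nu^+$. Each has finitely many collisions, and all of these involve the third body.
\end{theorem}

\subsection{The minimization problem}

We begin with an estimate for paths that are no worse than a detour through the origin.

\begin{lemma}\label{lem:angle}
There is a universal constant $C_1$ with the following property. Let $M\ge1$, and let $x\colon[0,T]\to\C^2$ satisfy $|x(0)|\le M$ and
\begin{equation}\label{eq:detour}
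\Acal(x|_{[0,t]})\le d(x(0),0)+d(0,x(t))\qquad\text{for all }t .
\end{equation}
Let $r\ge C_1M$, and let $t_r$ be the first time with $|x|=r$. Then $|x|\ge r/2$ on $[t_r,T]$, and
\[
\Lambda(x|_{[t_r,T]})\le\kappa(r):=C_1\big(r^{-1/3}+(M/r)^{1/2}\big).
\]
\end{lemma}
\begin{proof}
Write $\varrho=|x|$. By \eqref{eq:detour} and \eqref{eq:dist},
\[
\int_0^t(|\dot x|-\dot\varrho)\le C\big(\varrho(t)^{1/3}+M\big),\qquad \int_0^t(|\dot x|+\dot\varrho)\le C\big(\varrho(t)+M\big).
\]
Both integrands are nonnegative. A return from radius $r$ to radius $r/2$ would contribute at least $r$ to the first integral, which is impossible if $C_1$ is large.

On $[t_r,t_{2r}]$, or on $[t_r,T]$ if the radius $2r$ is not reached, we thus have $r/2\le\varrho\le2r$. Moreover
\[
\varrho\,\Big|\frac{d\hat x}{dt}\Big|=\sqrt{(|\dot x|-\dot\varrho)(|\dot x|+\dot\varrho)} .
\]
By the Cauchy--Schwarz inequality, the angular length of this piece is at most $C\big((r^{1/3}+M)/r\big)^{1/2}$. We sum over $r,2r,4r,\dots$
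\end{proof}

We fix universal constants $K\ge\max\{C_1,2\}$ and then $M\ge1$ such that
\begin{equation}\label{eq:KM}
C_1\big(K^{-1/3}+K^{-1/2}\big)\le\tfrac1{20},\qquad 4C_0K^{1/3}M^{-2/3}\le\tfrac1{20}.
\end{equation}
We put $M_1=KM$, so that $\kappa(M_1)\le1/20$.

Choose lifts $\tilde a^\pm$ of $a^\pm$ with $|u|\ge|v|$. This is possible because changing the sign of $z_2$ exchanges $u$ and $v$. Let $N$ be a real number with
\begin{equation}\label{eq:N}
N\equiv\arg u(\tilde a^+)-\arg u(\tilde a^-)\pmod{2\pi},\qquad \frac{5\pi}4\le\frac{2\eps}\pi N\le\frac{3\pi}2 .
\end{equation}
There are at least $\pi/(16\eps)-1\ge1/(6\eps)$ such numbers.

For $R>M$, let $\Xcal_R$ be the set of lifted paths from $\sqrt R\,\tilde a^-$ to $\sqrt R\,\tilde a^+$ such that:
\begin{itemize}
\item the projection $x$ meets $B_M$;
\item either $u$ vanishes somewhere, or $\Delta\arg u=N$.
\end{itemize}
Every path from $Ra^-$ to $Ra^+$ through the origin has a lift in $\Xcal_R$. The least action of such paths is
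\[
c_R=d(Ra^-,0)+d(0,Ra^+).
\]

\begin{lemma}\label{lem:min}
The action has a minimizer in $\Xcal_R$. It satisfies
\begin{equation}\label{eq:sub}
\Acal(x|_{[t_1,t_2]})\le d(x(t_1),0)+d(0,x(t_2))\qquad\text{for all }t_1\le t_2 .
\end{equation}
\end{lemma}
\begin{proof}
Along a minimizing sequence the durations are bounded, because $\Acal\ge T/2$. They are bounded away from zero, because the paths go from radius $R$ to $B_M$. After rescaling time to $[0,1]$, the projections are bounded in $H^1$. The oscillation of a continuous function $z$ on an interval is at most $C$ times the square root of the oscillation of $z^2$. So the lifts are equicontinuous, and a subsequence converges uniformly. The conditions defining $\Xcal_R$ are closed under uniform convergence, and $\Acal$ is weakly lower semicontinuous.

Replacing a piece of the minimizer by a path through the origin gives an element of $\Xcal_R$. This proves \eqref{eq:sub}.
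\end{proof}

\subsection{A level estimate}

\begin{lemma}\label{lem:level}
There is a universal constant $\sigma>0$ such that $\min_{\Xcal_R}\Acal\le c_R-\sigma$ for all $R>M$, provided $\eps$ is below a universal constant.
\end{lemma}
\begin{proof}
We modify an optimal path through the origin inside a ball of small radius $r_0$. This radius is fixed in Step 4, and $\eps$ is taken small in terms of it. In particular $\eps\le r_0^{8/3}$.

\emph{Step 1: the two rays wind a bounded amount.} Let $x\colon[0,T]\to\C^2$ minimize $\Acal$ from $0$ to $Ra^\pm$, and lift it so that it ends at $\sqrt R\,\tilde a^\pm$. By Marchal's theorem it is a classical solution on $(0,T]$. Since $\frac12(|x|^2)^{\cdot\cdot}=1+U>0$, the radius $|x|$ is increasing. Let $x_\pm=(q_\pm,Q_\pm)$ be the point of radius $r_0$. Lemma \ref{lem:angle}, used with $1$ in place of $M$, shows that the angular length beyond $x_\pm$ is at most $C/r_0$.

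We use a reflection argument, as in \cite{MMV}. Suppose the bodies are collinear at an interior time. Reflecting the earlier part of the path in their line gives another minimizer, which must be smooth. So the velocities lie on that line too, and the whole motion is collinear.

Thus $\operatorname{Im}\omega=\sinh\xi\,\sin\eta$ either has no zeros on $(0,T)$ or vanishes identically. In the second case $\omega$ avoids $\pm1$. In both cases $\eta$ varies by at most $\pi$. If, say, $\operatorname{Im}(Q/q)\ge0$, then
\[
|Q+iq|\ge|x|,\qquad \theta=\arg(Q+iq)-\arg(Q/q+i),
\]
and the last argument lies in $(0,\pi)$. So $|\Delta\theta|\le C/r_0$ beyond $x_\pm$. By \eqref{eq:ell}, $|\Delta\arg u|\le C/r_0$ there as well.

\emph{Step 2: $|Q_\pm|\le Cr_0^{4/3}$.} Let $T_1$ be the time at which the ray has radius $1$. The action up to $T_1$ is at most $C$, so $c\le T_1\le C$. By Lemma \ref{lem:dist}, this action exceeds $d_0(0,x(T_1))$ by at most $C\eps$. Comparing with the path in which $Q$ is replaced by a linear function of time, we get
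\[
\int_0^{T_1}\Big|\dot Q-\frac{Q(T_1)}{T_1}\Big|^2dt\le C\eps,\qquad\text{hence}\quad |Q(t)|\le C(t+\sqrt\eps)\ \text{ on }[0,T_1].
\]
The time $t_*$ at which $x_\pm$ is reached satisfies
\[
\frac{t_*}{r_0}\le\int_0^{t_*}\frac{dt}{|q|}\le d(0,x_\pm)\le Cr_0^{1/3},
\]
and the claim follows. In particular $\rho_\pm=|q_\pm|$ satisfies $\rho_\pm\le r_0$, and $\rho_\pm/r_0\to1$ as $r_0\to0$. By \eqref{eq:A}, the parts of the two rays inside $B_{r_0}$ have total action at least
\begin{equation}\label{eq:removed}
\sqrt{8\rho_-}+\sqrt{8\rho_+}.
\end{equation}

\emph{Step 3: the new path.} From $x_\pm$, keeping $q$ fixed, move $Q$ along a segment until $\omega=0$. On this segment $|\Delta\eta|\le\pi$. Its Euclidean length is at most $Cr_0^{4/3}$. We have $\sqrt{1+2U}\le\sqrt{1+2/\rho}+\sqrt{2V}$, and the integral of $|\ell_j|^{-1/2}$ along the segment is at most $C$. So the segment has action at most $Cr_0^{5/6}+C\eps$.

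We connect the two endpoints within $\{\xi=0\}$, where
\[
u=\sqrt{\eps\rho}\,e^{i(\theta+\eta)/2},\qquad v=\sqrt{\eps\rho}\,e^{i(\theta-\eta)/2},\qquad Q=\frac{\eps q}2(\cos\eta+m_1-m_2).
\]
For the whole path to have $\Delta\arg u=N$, this part must contribute a certain $N'$, and $|N'-N|\le C/r_0$. Choose $\Theta\in[-\pi,\pi]$ congruent to $\arg q_+-\arg q_-$. We let $\theta$ change by $\Theta$, and $\eta$ increase by $2N'-\Theta$. Then $q$ and $u$, and hence also $v=\eps q/u$, reach the required values. As $\cos\eta=0$ at both ends, $2N'-\Theta$ is a multiple of $\pi$. Put
\[
\Phi=\frac\eps\pi(2N'-\Theta),\qquad\Psi=\sqrt{\Theta^2+\Phi^2}.
\]
For small $\eps$, \eqref{eq:N} gives $\pi\le\Phi\le\Psi\le11\pi/6$.

Let $\sqrt\rho\,e^{i\psi/2}$ run along the chord from $\sqrt{\rho_-}$ to $\sqrt{\rho_+}\,e^{i\Psi/2}$, so that $\psi$ increases from $0$ to $\Psi$. Along it $cr_0\le\rho\le r_0$ and $|d\rho|\le C\rho\,d\psi$. Define $\theta$ and the increasing function $\eta$ by
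\[
d\theta=\frac\Theta\Psi\,d\psi,\qquad\frac\eps2|\sin\eta|\,d\eta=\frac\Phi\Psi\,d\psi .
\]
They have the required increments.

\emph{Step 4: its action.} On the last part $|dQ|\le\rho(\Phi/\Psi)\,d\psi+\eps|dq|$, so that
\[
|dx|\le(1+\eps)\sqrt{d\rho^2+\rho^2d\psi^2}=2(1+\eps)\sqrt\rho\;\big|d(\sqrt\rho\,e^{i\psi/2})\big| .
\]
Hence
\begin{equation}\label{eq:added}
\int\sqrt{1+2/\rho}\,|dx|\le2(1+\eps)\sqrt{2+r_0}\;\big|\sqrt{\rho_-}-\sqrt{\rho_+}\,e^{i\Psi/2}\big| .
\end{equation}
By \eqref{eq:ell} we have $\sqrt{2V}\le4\eps/(\sqrt\rho\,|\sin\eta|)$. Also $|dx|\le C\rho\,d\psi\le C\eps\rho|\sin\eta|\,d\eta$. So $\int\sqrt{2V}\,|dx|\le C\eps^2\Delta\eta\le C\eps$.

We have built an element of $\Xcal_R$. By \eqref{eq:removed} and \eqref{eq:added}, its action is at most
\[
c_R-\sqrt{32r_0}\,\Big(1-\sin\frac{11\pi}{24}-o(1)\Big),
\]
where $o(1)\to0$ as $r_0\to0$, uniformly in all the other data. We fix $r_0$ so small that the bracket is positive.
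\end{proof}

\subsection{The constraints are not active}

Let $\tilde x$ be a minimizer in $\Xcal_R$, with time shifted so that $|x|$ is least at $t=0$. By \eqref{eq:sub}, Lemma \ref{lem:angle} applies to both halves of the path. We write $t_r^-<0<t_r^+$ for the times nearest to $0$ at which $|x|=r$.

\begin{lemma}\label{lem:away}
There are universal constants $\delta,\lambda>0$ such that, if $\eps$ is small enough and $R$ is large enough, then $|x|\ge\delta$ everywhere and
\[
|u|\le|v|\quad\Longrightarrow\quad|q|\ge\lambda|x| .
\]
The required bounds on $\eps$ and $R$ are universal. In particular $u$ does not vanish, and $\Delta\arg u=N$.
\end{lemma}
\begin{proof}
Choose $\delta\le1$ with $(1+C_0)\delta^{1/3}\le\sigma/8$. If $|x(t)|\le\delta$ at some time, then $c_R\le\Acal(x)+2d(0,x(t))\le\Acal(x)+\sigma/4$. This contradicts Lemma \ref{lem:level}.

Let $|u|\le|v|$ at the time $t_c$, and write $x(t_c)=(q_c,Q_c)$. Both ends of the path have $|u|\ge|v|$. So there is a first time $t'\ge t_c$ with $|u|=|v|$, and similarly a last such time before $t_c$.

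If $t_c\ge t^+_{M_1}$, then \eqref{eq:segment} and Lemma \ref{lem:angle} give $|Q_c|\le(\eps+\frac1{20})|x(t_c)|$, so $|q_c|\ge|x(t_c)|/2$. The same holds if $t_c\le t^-_{M_1}$. In the remaining case $|x(t_c)|\le M_1$, and it is enough to prove that $|q_c|>\delta$.

Assume $|q_c|\le\delta$, and put $y=(0,Q_c)$. Then $d_0(y,x(t_c))\le\sigma/8$. Let $M_2\ge2M_1$ be a universal constant to be chosen, take $R>M_2$, and put
\[
t_e=\min\{t',t^+_{M_2}\},\qquad x_e=x(t_e)=(q_e,Q_e)\in B_{M_2}.
\]
We claim that
\begin{equation}\label{eq:claim}
d_0(0,x_e)\le d_0(y,x_e)+\sigma/8 .
\end{equation}

If $t_e=t'$, then $|Q_e|\le\eps M_2$. Dropping the component $Q$ of a path shows that $d_0(0,(q_e,0))\le d_0(y,x_e)$. So \eqref{eq:claim} follows from \eqref{eq:dist} when $\eps$ is small in terms of $M_2$.

If $t_e=t^+_{M_2}<t'$, then $|x_e|=M_2$ and $|Q_e|\le(\eps+\kappa(M_2))M_2$. Take a path from $y$ to $x_e$ which nearly minimizes $\Acal_0$. Its action is at most $CM_2$ and its length is at least $M_2/2$, so its duration $T$ is at least $cM_2$. Replace its component $Q$ by the linear function going from $0$ to $Q_e$. The new path starts at the origin, and $\Acal_0$ increases by at most
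\[
\frac{|Q_e|^2-|Q_e-Q_c|^2}{2T}\le\frac{|Q_e||Q_c|}T\le CM_1\big(\eps+\kappa(M_2)\big).
\]
Choosing $M_2$ large and then $\eps$ small, we obtain \eqref{eq:claim}.

By Lemma \ref{lem:dist}, $d(0,x_e)\le d_0(0,x_e)+\sigma/8$ for small $\eps$. Altogether,
\[
d(0,x_e)\le\Acal(x|_{[t_c,t_e]})+3\sigma/8 .
\]
So the part of $x$ after $t_c$ has action at least $d(0,Ra^+)-3\sigma/8$. Arguing in the same way before $t_c$, we get $\Acal(x)\ge c_R-3\sigma/4$. This contradicts Lemma \ref{lem:level}.
\end{proof}

\begin{lemma}\label{lem:inside}
If $\eps$ is below a universal constant and $R$ is large, then $|x(0)|<M/2$.
\end{lemma}
\begin{proof}
Suppose that $b=|x(0)|=\min|x|$ lies in $[M/2,M]$, and write $\varrho=|x|$. Then
\[
|dx|\ge\sqrt{1-b^2/\varrho^2}\,|d\varrho|+b\,|d\hat x|,\qquad
\int_b^{M_1}\sqrt{1-b^2/\varrho^2}\,d\varrho\ge M_1-\frac\pi2b .
\]
Let $\Lambda'$ be the angular length on $[t^-_{M_1},t^+_{M_1}]$. The Euclidean length of this piece is at least $2M_1+b(\Lambda'-\pi)$. By \eqref{eq:sub} and \eqref{eq:dist}, it is at most $2M_1+2C_0M_1^{1/3}$. So \eqref{eq:KM} gives $\Lambda'\le\pi+\frac1{20}$. Adding the two outer pieces, we find $\Lambda(x)\le\pi+\frac3{20}$. Lemmas \ref{lem:away} and \ref{lem:wind} now yield
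\[
\frac{5\pi}4\le\frac{2\eps}\pi N\le\frac{17}{16}\Big(\pi+\frac3{20}\Big)+C\eps ,
\]
which is false for small $\eps$.
\end{proof}

\subsection{Passage to the limit}

We call a lifted path $\tilde x\colon\R\to\{u\ne0\}$ of locally finite action a \emph{minimal curve} if its projection meets $B_{M/2}$ and the following holds. Whenever a compact piece is replaced by a path with the same ends, homotopic to it in $\{u\neq0\}$, and the new curve still projects to one that meets $B_M$, the action of the piece does not decrease.

A minimal curve is a local minimizer. Indeed, one may take for $\Ucal$ any simply connected neighbourhood which avoids $\{u=0\}$ and whose projection has diameter less than $M/2$.

\begin{proof}[End of the proof of Theorem \ref{thm:gen}]
Fix $\eps$ so small that the previous lemmas apply, and fix $N$ as in \eqref{eq:N}. Let $\tilde x_R$ be the minimizers, with the time origin chosen above. By \eqref{eq:sub} and \eqref{eq:dist}, for $t>0$,
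\[
\frac{|x_R(t)-x_R(0)|^2}{2t}+\frac t2\le\Acal(x_R|_{[0,t]})\le2|x_R(t)|+C,
\]
and similarly for $t<0$. Hence
\[
|t|/4-C\le|x_R(t)|\le C(1+|t|),
\]
and the action on bounded intervals is bounded. The domains of the $\tilde x_R$ exhaust $\R$. Along a sequence $R\to\infty$, the lifts converge locally uniformly to some $\tilde x$, and the projections converge weakly in $H^1_{\mathrm{loc}}$.

By Lemmas \ref{lem:away} and \ref{lem:inside}, $|x(0)|\le M/2$, $|x|\ge\delta$, and $|q|\ge\lambda|x|$ wherever $|u|<|v|$. So $u$ does not vanish. By Lemma \ref{lem:angle}, $\hat x_R(t)$ is close to $a^\pm$ when $\pm t$ is large, uniformly in $R$. The covering is trivial near $a^\pm$. Therefore
\begin{equation}\label{eq:ends}
\frac{\tilde x(t)}{\sqrt{|x(t)|}}\to\tilde a^\pm\quad\text{as }t\to\pm\infty,\qquad \Delta\arg u=N\ \text{ along }\tilde x .
\end{equation}

Next we check that $\tilde x$ is a minimal curve. Take a competitor for the piece on $[t_1,t_2]$. Enlarging the interval, we may assume that the competitor meets $B_M$ and that $x(t_1)$, $x(t_2)$ are collision-free. Insert it into $\tilde x_R$, using two segments whose action tends to zero. For large $R$ the resulting path belongs to $\Xcal_R$. The minimality of $\tilde x_R$ and lower semicontinuity give the required inequality.

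By Proposition \ref{prop:reg}, $x$ is a generalized solution with $q\neq0$. For large $|t|$ it stays in small cones about $a^\pm$. So it has finitely many collisions, and $\ddot x=O(t^{-2})$. Thus $\dot x$ has limits at $\pm\infty$. They have norm $1$ by conservation of energy, and they equal $\pm a^\pm$ by \eqref{eq:ends}.

Finally, the solution $x$ determines its lift: this starts along $\tilde a^-$, and at each collision the vanishing $z_j$ has a simple zero. So different values of $N$ give different solutions.
\end{proof}

\section{Collisionless solutions}\label{sec:free}

We now fix the masses and the incoming velocity. Constants may depend on them.

\begin{theorem}\label{thm:free}
Let $\eps\le\eps_0$, $h>0$ and $\nu^-\in\Vcal_h$. There is a set $\Ncal\subset\Vcal_h$, which is a countable union of Lipschitz images of subsets of $\R^2$, such that for $\nu^+\notin\Ncal$ the solutions constructed in Theorem \ref{thm:gen} have no collisions.
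\end{theorem}

\begin{corollary}
If $\eps\le\eps_0$, the image of every beam of classical solutions of \eqref{eq:3bp} has full measure in $\Vcal_h$. In particular it is dense.
\end{corollary}

We need a standard fact on hyperbolic motions (compare \cite{MV,DMMY}). Its proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{lem:infinity}
Let $x$ be a classical solution on $[t_1,\infty)$ whose velocity tends to a collision-free vector. Then all solutions with nearby data at time $t_1$ have the same property. Their velocity at time $t$ is a Lipschitz function of those data, uniformly in $t\ge t_1$.
\end{lemma}

Fix the lift $\tilde a^-$, and consider all the minimal curves constructed in Section \ref{sec:gen} as $a^+$ and $N$ vary. We treat those whose first collision is between bodies $1$ and $3$; the other pair is treated in the same way. Shift time so that this collision occurs at $t=0$. The \emph{datum} of the curve is the pair $(P_0,p)$ of Lemma \ref{lem:expansion}, where $P_0=(0,Y(0))$.

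The datum determines the solution. On bounded intervals, the flow regularized by \eqref{eq:LC} is smooth. Together with Lemma \ref{lem:infinity}, this shows that $a^+$ is a locally Lipschitz function of the datum. It also shows that solutions with close data are close on $(-\infty,0]$, relative to $1+|t|$. Their lifts are then close as well, because they all start along $\tilde a^-$.

The next lemma is a version, at a collision, of Mather's graph property \cite{Mat}.

\begin{lemma}\label{lem:graph}
The datum of each such curve has a neighbourhood on which the following holds, for some constant $C$. If $(P^1,p^1)$ and $(P^2,p^2)$ are the data of two such curves, then
\[
|p^1-p^2|\le C|P^1-P^2| .
\]
\end{lemma}
\begin{proof}
Let $\tilde x^1$, $\tilde x^2$ be the two curves. For a small neighbourhood and a small $T_*$, both lie in one small chart $(z,Y)$ during $[-T_*,T_*]$, and Lemma \ref{lem:expansion} applies to both with the same constant $C$.

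We first exchange the curves in the distant past. Both satisfy $\dot x^j+a^-=O(1/|t|)$, so $x^1-x^2=O(\log|t|)$. Let $\chi$ be affine on $[-2T,-T]$, going from $0$ to $1$, and put
\[
\gamma^1=x^1+\chi\,(x^2-x^1),\qquad\gamma^2=x^2+\chi\,(x^1-x^2).
\]
Then $\gamma^1+\gamma^2=x^1+x^2$ and $\dot\gamma^1-\dot\gamma^2=O(\log T/T)$. Moreover $\nabla U=O(T^{-2})$ between the two curves. By the parallelogram law, on this interval
\begin{equation}\label{eq:swap}
\Acal(\gamma^1)+\Acal(\gamma^2)\le\Acal(x^1)+\Acal(x^2)+O(\log^2T/T).
\end{equation}

Let $P$ be near $P^1$. We build a competitor for each curve on $[-2T,T_*]$.
\begin{itemize}
\item For $\tilde x^1$: follow $\gamma^1$, then $\tilde x^2$ until time $-T_*$. Go from there to $P$, and from $P$ to $\tilde x^1(T_*)$, along the paths of Lemma \ref{lem:expansion}.
\item For $\tilde x^2$: follow $\gamma^2$, then $\tilde x^1$ until it reaches $P^1$. Go from there to $\tilde x^2(T_*)$ along the path of Lemma \ref{lem:expansion}.
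\end{itemize}
Each competitor is close to the piece that it replaces, relative to $1+|t|$. So it is homotopic to that piece in $\{u\ne0\}$. The modified curve still meets $B_M$, because the original one meets $B_{M/2}$.

We add the two minimality inequalities, use \eqref{eq:swap}, and let $T\to\infty$. This gives
\begin{align*}
0&\le\langle p^2,P-P^2\rangle-\langle p^1,P-P^1\rangle-\langle p^2,P^1-P^2\rangle
+C\big(|P-P^2|^2+|P-P^1|^2+|P^1-P^2|^2\big)\\
&\le\langle p^2-p^1,P-P^1\rangle+3C\big(|P-P^1|^2+|P^1-P^2|^2\big).
\end{align*}
Taking $P=P^1-(p^2-p^1)/(6C)$, we obtain $|p^1-p^2|\le6C|P^1-P^2|$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:free}]
Let $\Ncal$ be the set of outgoing velocities of the constructed solutions that have a collision. The corresponding data form a subset of a Euclidean space. So they are covered by countably many neighbourhoods in which Lemma \ref{lem:graph} holds and $a^+$ is a Lipschitz function of the datum. In each neighbourhood the datum, and hence $a^+$, is a Lipschitz function of $Y(0)$. The point $Y(0)$ ranges over a subset of $\C\cong\R^2$.
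\end{proof}

\appendix
\section{Proofs of two auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:dist}]
The first two inequalities in \eqref{eq:dist} are clear. For $T>0$ let $g(t)=\min\{t,T-t\}^{2/3}$ on $[0,T]$, so that
\[
\int_0^T\big(\dot g^2+1/g\big)dt\le CT^{1/3}.
\]
For $A,B\in\C$, the mean of $|A+Bb|^{-1}$ over the disc $|b|\le1$ is at most $2/|B|$.

Take $T=|x-y|$, and add $g(t)(b,b)$ to the segment from $x$ to $y$ run at unit speed. The kinetic part of the action increases by $|b|^2\int\dot g^2$. In each of $q,\ell_1,\ell_2$ the coefficient of $b$ is at least $g/2$. So the mean over $b$ of $\int U\,dt$ is at most $C\int dt/g$. For some $b$ we obtain the third inequality.

Now let $x,y\in B_L$, and take a path with $\Acal_0\le d_0(x,y)+\eps$. Its duration and its kinetic integral are bounded in terms of $L$. Add $(0,\eps g(t)b)$ to it. Then $\Acal_0$ changes by at most $C_L\eps$, and the mean over $b$ of $\int V\,dt$ is at most $C\eps^2\int dt/g\le C_L\eps^2$.
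\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:infinity}]
Let $a=\lim\dot x$, and let $3\beta$ be its distance from the collision set. On the convex set $|y-ta|\le2\beta t$ we have $|\nabla U|\le Ct^{-2}$ and $|D^2U|\le Ct^{-3}$. Choose $T$ so large that $C/T<\beta$, $|\dot x(T)-a|<\beta$ and $|x(T)-Ta|<\beta T$. By a continuity argument, every solution $y$ with nearby data satisfies $|\dot y-a|\le2\beta$ and $|y-ta|\le2\beta t$ for all $t\ge T$. So $\dot y$ converges to a collision-free vector.

The difference $D$ of two such solutions satisfies $|\ddot D|\le Ct^{-3}|D|$. Hence $f(t)=\max_{[T,t]}|\dot D|$ obeys
\[
f(t)\le|\dot D(T)|+C\int_T^ts^{-2}\Big(\frac{|D(T)|}T+f(s)\Big)ds .
\]
Gronwall's lemma gives $f\le C(|D(T)|+|\dot D(T)|)$. On $[t_1,T]$ we use smooth dependence on the initial data.
\end{proof}

\end{document}
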